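\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Holnc}{\mathrm{Hol}_{\mathrm{nc}}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}[section]
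\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{On the rigidity and the number of period maps: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In response to a question of Farb, Ding, Si and Sun proved that several kinds of period maps are the only holomorphic maps in their homotopy classes, that the Kummer period map $\cA_2\to\cF_4$ is not globally rigid, and that $\#\Holnc(\cA_2,\cF_4)<2^{20249}$. We give short proofs of these results. The maximum principle replaces the theory of spaces of holomorphic maps. The upper bound, which we obtain with exponent $18924$, comes from the Schwarz lemma and Hermite's inequality. Its proof needs no higher-rank rigidity theorem, no classification of embeddings, no lattice gluing and no computer calculation.
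\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Farb \cite{Farb22} showed that for $g\geq3$ the Torelli map is the only nonconstant holomorphic orbifold map $\mathcal M_g\to\cA_h$ with $h\leq g$. In \cite{Farb24} he asked which other period maps are \emph{globally rigid}, that is, are the only nonconstant holomorphic maps with their source and target. Further results of this kind appear in \cite{Ser25,Zhong26,Mor26}. When uniqueness fails, one can still try to count the set $\Holnc(X,Y)$ of nonconstant holomorphic maps, in the spirit of the finiteness theorem of Parshin and Arakelov.

Ding, Si and Sun \cite{DSS} approach both questions through the following notion. A holomorphic map is \emph{$h$-deformation rigid} if no other holomorphic map is homotopic to it. Their first result is \cite[Theorem~1.1]{DSS}, which we state with a more general source in part (2).

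\begin{thm}[= Theorems \ref{thm:equal}, \ref{thm:IV} and \ref{thm:jac}]\label{thm:A}
A holomorphic orbifold map $f:X\to Y$ is $h$-deformation rigid in each of the following cases.
\begin{enumerate}
\item $X$ and $Y$ are locally symmetric varieties with $\rk X=\rk Y\geq2$, the lattice of $X$ is irreducible, and $f$ is nonconstant.
\item $X$ is quasi-projective, for instance a ball quotient of finite volume, $Y$ is the orthogonal locally symmetric variety $\cD_L/\Gamma$ of a lattice $L$ of signature $(2,n)$, and $df$ has rank at least two at some point.
\item $f$ is one of the intermediate-Jacobian period maps $M_{n,d}\to\cA_{N(n,d)}$ of \S\ref{subsec:period}.
\end{enumerate}
\end{thm}

Their main theorem \cite[Theorem~1.3]{DSS} concerns maps from the moduli space $\cA_2$ of principally polarized abelian surfaces to the period space $\cF_4$ of K3 surfaces of degree four. We prove it with a slightly smaller constant.

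\begin{thm}[= Theorems \ref{thm:failure} and \ref{thm:bound}]\label{mainthm}
\leavevmode
\begin{enumerate}
\item Some nonconstant holomorphic map $\cA_2\to\cF_4$ cannot be obtained from the Kummer map by composing with orbifold automorphisms of $\cA_2$ and $\cF_4$.
\item $\#\Holnc(\cA_2,\cF_4)<2^{18924}$. In particular, this number is less than $2^{20249}$.
\end{enumerate}
\end{thm}

In \cite{DSS}, Theorem~\ref{thm:A} is proved by joining two homotopic maps through harmonic maps and then applying the results of Noguchi and Miyano--Noguchi on the space of all holomorphic maps. Part (2) also uses the Saito--Zucker classification of nonrigid families. For Theorem~\ref{mainthm}(2), Hermitian metric rigidity and the Satake--Ihara classification are used to split the monodromy into a moving part and a definite part. Two machine computations of Smith normal forms control this splitting over $\bZ$. The two parts and the glue between them are then counted separately.

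We never determine the structure of the monodromy. Let $f:\cA_2\to\cF_4$ be nonconstant, with monodromy $\rho$ acting on the period lattice $T$ of signature $(2,19)$. All we need to know is that
\begin{center}
\emph{$\rho$ preserves no nonzero totally isotropic subspace of $T_\bR$.}
\end{center}
This follows from the maximum principle, since such a subspace has dimension at most two and $\Sp(4,\bZ)$ would act on it through a finite group. We use this fact twice. First, $\rho$ determines $f$: a second map with the same monodromy would be $\exp(\xi)f$, and an eigenspace of $\xi$ would be invariant and isotropic. Second, $T$ has no very short vector for the Hodge norm at the base point, since the translates of such a vector would span an invariant isotropic subspace. In a reduced basis of $T$, the representation $\rho$ is therefore described by four integer matrices with bounded entries, and we count these matrices.

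The same use of the maximum principle proves Theorem~\ref{thm:A}. As in \cite{DSS}, part (1) of that theorem relies on the theorem of Mok and To, and part (3) on Beauville's monodromy theorem. Neither is needed for Theorem~\ref{mainthm}. We do not revisit the qualitative finiteness statement \cite[Theorem~1.2]{DSS}, which is derived there from Theorem~\ref{thm:A}(1).

Most of the ingredients have classical sources. Plurisubharmonic functions were used to compare holomorphic maps by Borel and Narasimhan \cite{BN}. The convexity argument in Proposition~\ref{pro:translate} is that of Schoen and Yau \cite{SY79}. Versions of its conclusion are due to Sunada \cite{Sun79} for compact sources, and to Faltings \cite{Fal83} and Peters \cite{Pet90} for deformations of period maps; see also \cite{Nog88,SZ91}. Bounding the monodromy in the Hodge norm by the Schwarz lemma is the idea behind the finiteness theorems of Faltings and Deligne \cite{Fal83,Del87}. Our treatment of short vectors is modelled on that of short curves in the Teichm\"uller-theoretic proof of the Parshin--Arakelov theorem \cite{IS88,McM00}; see also \cite{DPS24}. The example in Theorem~\ref{mainthm}(1), and the plan of counting maps by their monodromy, are taken from \cite{DSS}.

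\subsection*{Organization of the paper}
Section~\ref{sec:prelim} fixes conventions and states the results that we quote. Theorem~\ref{thm:A} is proved in \S\ref{sec:rigid}, and the two parts of Theorem~\ref{mainthm} in \S\ref{sec:failure} and \S\ref{sec:bound}. A reader interested only in Theorem~\ref{mainthm} may skip Theorem~\ref{thm:mok} and \S\ref{subsec:criteria}.

\section{Preliminary}\label{sec:prelim}

\subsection{Basics on bounded symmetric domains and their quotients}
Let $\cD$ be a bounded symmetric domain with a constant multiple of its Bergman metric. Write $d$ for the distance, $J$ for the complex structure and $\fg$ for the Lie algebra of $\aut(\cD)$. Each $p\in\cD$ gives a Cartan decomposition $\fg=\mathfrak k_p\oplus\fm_p$, and we identify $T_p\cD$ with $\fm_p$. The following facts are standard \cite{Hel78,Mok89}.
\begin{itemize}
\item[(D1)] For $\xi\in\fm_p$ the curve $\exp(t\xi)p$ is a geodesic, and parallel transport along it is $\Ad(\exp t\xi)$. For $p,q\in\cD$ there is a unique $\Xi(p,q)\in\fm_p$ with $q=\exp(\Xi(p,q))p$. The map $\Xi:\cD\times\cD\to\fg$ is smooth and $\aut(\cD)$-equivariant.
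\item[(D2)] For $\xi,\eta\in\fm_p$ one has $\langle R(\eta,\xi)\xi,\eta\rangle\leq0$, with equality if and only if $[\eta,\xi]=0$. The holomorphic sectional curvature has a negative upper bound. The rank of $\cD$ is the largest dimension of an abelian subspace of $\fm_p$.
\end{itemize}
Let $\bH$ be the upper half-plane with the metric $|dz|/\im z$.

\begin{thm}[Ahlfors--Schwarz lemma, see \cite{Kob70}]\label{thm:schwarz}
If the holomorphic sectional curvature of $\cD$ is at most $-c^2$, where $c>0$, then every holomorphic map $\bH\to\cD$ is $c^{-1}$-Lipschitz.
\end{thm}

Let $X=\widetilde X/\Lambda$ be a connected complex orbifold whose universal cover $\widetilde X$ is a manifold. A holomorphic orbifold map $X\to\cD/\Gamma$ is a pair $(f,\rho)$, where $\rho:\Lambda\to\Gamma$ is a homomorphism, called the monodromy, and $f:\widetilde X\to\cD$ is holomorphic and $\rho$-equivariant. The pairs $(f,\rho)$ and $(\gamma f,\gamma\rho\gamma^{-1})$ are identified for $\gamma\in\Gamma$. By lifting a homotopy, one sees that homotopic maps have representatives with the same $\rho$.

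We call $X$ \emph{quasi-projective} if a subgroup of finite index in $\Lambda$ acts freely on $\widetilde X$ with quasi-projective quotient. Smaller subgroups of finite index then have the same property, by the Riemann existence theorem. Locally symmetric varieties, meaning arithmetic quotients of bounded symmetric domains, are quasi-projective \cite{BB66}. So are ball quotients of finite volume \cite{Mok12}.

The next result is used only for Theorem~\ref{thm:A}(1).

\begin{thm}[Mok \cite{Mok87,Mok89}, To \cite{To89}]\label{thm:mok}
Let $\Lambda$ be a torsion-free irreducible lattice acting on a bounded symmetric domain $\Omega$ of rank at least two. Every nonconstant holomorphic map from $\Omega/\Lambda$ to a Hermitian locally symmetric manifold of noncompact type is a totally geodesic immersion, isometric after rescaling the irreducible factors of $\Omega$.
\end{thm}

\subsection{Basics on lattices and Hodge norms}
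Let $L$ be an integral lattice of signature $(2,n)$. Let $\cD_L$ be one component of
\[
\{[\omega]\in\bP(L_\bC)\mid(\omega,\omega)=0,\ (\omega,\bar\omega)>0\},
\]
and let $\mathrm O^+(L)\subset\mathrm O(L)$ be its stabilizer. The orthogonal locally symmetric varieties of $L$ are the quotients $\cD_L/\Gamma$ with $\Gamma$ of finite index in $\mathrm O^+(L)$.

For $p=[\omega]\in\cD_L$, write $v\in L_\bR$ as $v_++v_-$, with $v_+$ in the positive plane $\Pi$ spanned by $\re\omega$ and $\im\omega$, and $v_-\in\Pi^\perp$. The \emph{Hodge norm} at $p$ is the Euclidean norm $|v|_p^2=(v_+,v_+)-(v_-,v_-)$. The lattice $L$ has covolume $\sqrt{|\disc L|}$ for this norm, and
\begin{equation}\label{eq:hodge}
|(v,w)|\leq|v|_p|w|_p,\qquad |\gamma v|_{\gamma p}=|v|_p\quad(\gamma\in\mathrm O^+(L_\bR)).
\end{equation}

Choose orthonormal bases of $\Pi$ and $\Pi^\perp$, scaling $\omega$ so that the first is $\re\omega,\im\omega$. Then $\fm_p\subset\mathfrak{so}(L_\bR)$ consists of the symmetric matrices
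\[
\xi_a=\begin{pmatrix}0&A^t\\A&0\end{pmatrix},\qquad A=(\re a\ \ \im a),\quad a\in\bC^n,
\]
and $J\xi_a=\xi_{ia}$. We normalize the metric by $\|\xi_a\|^2=\frac12\operatorname{tr}\xi_a^2=|a|^2$. Multiplying matrices gives
\begin{equation}\label{eq:bracket}
[\xi_a,\xi_b]=\diag\left(\im(\bar a^tb)\begin{pmatrix}0&1\\-1&0\end{pmatrix},\ \re(\bar a\,b^t-b\,\bar a^t)\right).
\end{equation}

\begin{lem}\label{lem:norm}
\leavevmode
\begin{enumerate}
\item[(i)] $|v|_q\leq e^{d(p,q)}|v|_p$ for all $p,q\in\cD_L$ and $v\in L_\bR$.
\item[(ii)] Every holomorphic map $\bH\to\cD_L$ is $1$-Lipschitz.
\item[(iii)] If $v\in L_\bR$ is nonzero and isotropic, then $p\mapsto\log|v|_p$ is strictly plurisubharmonic.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Write $q=\exp(\xi_a)p$. Then $|v|_q=|\exp(-\xi_a)v|_p$, and the operator norm of $\xi_a$ is at most $|a|=d(p,q)$.

(ii) For $|a|=1$ the holomorphic sectional curvature in the direction $\xi_a$ is $\frac12\operatorname{tr}([\xi_a,\xi_{ia}]^2)$. The first block in \eqref{eq:bracket} contributes $-1$. The second is skew-symmetric and contributes at most $0$. Now apply Theorem~\ref{thm:schwarz}.

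(iii) We have $|v|_p^2=2(v_+,v_+)=4|(v,\omega)|^2/(\omega,\bar\omega)$, so $(v,\omega)$ never vanishes. Near a point $[\omega_0]$, with bases as above, use the holomorphic chart $\omega(a)=\omega_0+a+\frac14(a^ta)\bar\omega_0$. Then $\log|(v,\omega(a))|$ is pluriharmonic, and $-\log(\omega,\bar\omega)=-\log(2-|a|^2+\frac18|a^ta|^2)$ has positive definite Levi form at $a=0$.
\end{proof}

\begin{thm}[Hermite's inequality, see {\cite[\S2.2]{Mar03}}]\label{thm:hermite}
A Euclidean lattice of rank $m$ and covolume $\Delta$ has a basis $b_1,\dots,b_m$ with $\prod_i|b_i|\leq(4/3)^{m(m-1)/4}\Delta$.
\end{thm}

\subsection{The period maps}\label{subsec:period}
\subsubsection{Kummer surfaces}
We have $\cA_2=\bH_2/\Sp(4,\bZ)$, where $\bH_2$ is the Siegel upper half-space. Following \cite{DSS}, put
\[
T=U^{2}\oplus E_8(-1)^{2}\oplus\langle-4\rangle,\qquad\cF_4=\cD_T/\Gamma_0,
\]
where $\Gamma_0$ consists of the isometries of $T$ that lie in the identity component $\SO_0(T_\bR)$ and act trivially on $T^\vee/T\cong\bZ/4\bZ$. Since $\mathrm O(T_\bR)$ has four components, $[\mathrm O(T):\Gamma_0]\leq8$.

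The primitive second cohomology of a principally polarized abelian surface $A$ is the lattice $P=U^2\oplus\langle-2\rangle$. Its period identifies $\bH_2$ with $\cD_P$, equivariantly for the primitive exterior-square representation $r:\Sp(4,\bZ)\to\mathrm O(P)\cap\SO_0(P_\bR)$. There is a natural embedding of Hodge structures of $H^2(A,\bZ)$ into the second cohomology of the Kummer surface of $A$, and it multiplies the intersection form by two \cite[Chapter~3]{Huy16}. The Kummer map $\cA_2\to\cF_4$ therefore lifts to a map $f_K:\cD_P\to\cD_T$ induced by an isometric embedding $P_\bQ(2)\hookrightarrow T_\bQ$.

\subsubsection{Intermediate Jacobians}
Let $(n,d)$ be $(3,3)$, $(3,4)$, $(5,3)$, or $(1,d)$ with $d\geq4$. Let $U_{n,d}$ be the variety of smooth hypersurfaces of degree $d$ in $\bP^{n+1}$, and let $M_{n,d}$ be its orbifold quotient by $\mathrm{PGL}(n+2)$. The intermediate Jacobian defines a map $M_{n,d}\to\cA_N$, where $2N=2N(n,d)$ is the middle Betti number. By Beauville's theorem \cite[Th\'eor\`eme~4]{Bea86}, the image of $\pi_1(U_{n,d})$ has finite index in $\Sp(2N,\bZ)$.

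\section{Deformation rigidity of period maps}\label{sec:rigid}

\subsection{Maps with the same monodromy}
In this subsection $X=\widetilde X/\Lambda$ is quasi-projective and $\cD$ is any bounded symmetric domain.

\begin{lem}\label{lem:liouville}
Let $F:\widetilde X\to\cD$ be holomorphic. Let $\psi$ be a smooth plurisubharmonic function on $\cD$ with $\psi\leq c\,(1+d(o,\cdot)^2)$ for some $o\in\cD$ and $c>0$. If $\psi\circ F$ is invariant under a subgroup of finite index in $\Lambda$, then it is constant.
\end{lem}

\begin{proof}
After passing to a finite cover, $X$ is a smooth quasi-projective variety and $\psi\circ F$ descends to $X$. Any two points of $X$ lie in the image of a smooth connected algebraic curve $C\to X$. It suffices to show that the resulting subharmonic function $u$ on $C$ is constant.

Write a coordinate at a puncture of $C$ as $q=e^{2\pi iz}$ with $z\in\bH$. The map $\bH\to X$ lifts to $\widetilde X$, and its composite with $F$ is Lipschitz by Theorem~\ref{thm:schwarz}. If $|\re z|\leq\frac12$ and $\im z\geq1$, the distance from $i$ to $z$ is at most $1+\log\im z$. Hence $u\leq c'(\log\log|q|^{-1})^2$ for small $q$, and $u+\varepsilon\log|q|$ tends to $-\infty$ at the puncture for every $\varepsilon>0$. Applying the maximum principle and letting $\varepsilon\to0$, we get $u\leq\max_{|q|=1/2}u$ on $0<|q|\leq\frac12$. Being bounded above, $u$ extends subharmonically to the compactification of $C$, so it is constant.
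\end{proof}

\begin{pro}\label{pro:translate}
Let $(f,\rho)$ and $(g,\rho)$ be holomorphic maps $X\to\cD/\Gamma$ with the same monodromy. Then $g=\exp(\xi)f$ for some $\xi\in\fg$ that is fixed by $\Ad\rho(\Lambda)$ and satisfies
\[
\xi\in\fm_{f(x)},\qquad[\,df(T_x\widetilde X),\xi\,]=0\qquad\text{for all }x\in\widetilde X.
\]
\end{pro}

\begin{proof}
Consider the smooth function $E(p,q)=\frac12d(p,q)^2$ on $\cD\times\cD$. Let $(p_s,q_s)$ be a geodesic in $\cD\times\cD$ with initial velocity $w=(\eta,\eta')$. Let $c_s:[0,1]\to\cD$ be the geodesic from $p_s$ to $q_s$, and put $V=\partial_sc_s|_{s=0}$. Then $E(p_s,q_s)$ is the energy of $c_s$. The endpoints move along geodesics, so the second variation formula has no boundary term:
\[
\Hess E(w,w)=\int_0^1\Bigl(\|\nabla_tV\|^2-\langle R(V,\dot c_0)\dot c_0,V\rangle\Bigr)\,dt\geq0.
\]
If equality holds, both terms vanish at $t=0$, where $V=\eta$ and $\dot c_0=\Xi$. Thus $[\eta,\Xi]=0$ by (D2), and $\nabla_s\Xi=\nabla_tV=0$. By (D1),
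\[
\nabla_s\Xi=\frac{d}{ds}\Big|_{s=0}\Ad(\exp(-s\eta))\,\Xi(p_s,q_s)=d\Xi(w)-[\eta,\Xi].
\]
We have shown that
\begin{equation}\label{eq:null}
\Hess E(w,w)=0\quad\Longrightarrow\quad[\eta,\Xi]=0\ \text{ and }\ d\Xi(w)=0.
\end{equation}

Since the metric is K\"ahler, the Levi form of $E$ at $w$ is a positive multiple of $\Hess E(w,w)+\Hess E(Jw,Jw)$. In particular $E$ is plurisubharmonic. Put $F=(f,g)$. The function $E\circ F$ is $\Lambda$-invariant, so it is constant by Lemma~\ref{lem:liouville} for the domain $\cD\times\cD$. As $F$ is holomorphic, the Levi form of $E$ vanishes at every $w$ in the image of $dF$, and hence so does $\Hess E(w,w)$. By \eqref{eq:null}, $\Xi\circ F$ is a constant $\xi$ that commutes with the image of $df$. The equivariance of $\Xi$ shows that $\Ad\rho(\Lambda)$ fixes $\xi$.
\end{proof}

\subsection{The three rigidity criteria}\label{subsec:criteria}
In each proof below we take a holomorphic map $g$ homotopic to $f$ and show that the element $\xi$ of Proposition~\ref{pro:translate} is zero.

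\begin{thm}[Equal rank]\label{thm:equal}
Let $X=\Omega/\Lambda$ and $Y=\cD/\Gamma$ be locally symmetric varieties of the same rank $k\geq2$, with $\Lambda$ irreducible. Every nonconstant holomorphic map $f:X\to Y$ is $h$-deformation rigid.
\end{thm}

\begin{proof}
Apply Theorem~\ref{thm:mok} to torsion-free finite covers. It shows that the complex subspace $W=df(T_x\Omega)$ of $\fm_{f(x)}$ contains the tangent space $\mathfrak a$ of a flat of dimension $k$. The space $\mathfrak a+\bR\xi$ is abelian and $\rk\cD=k$, so $\xi\in\mathfrak a\subset W$. Then $J\xi\in W$, and hence $[J\xi,\xi]=0$. The holomorphic sectional curvature is negative, so $\xi=0$.
\end{proof}

\begin{thm}[Orthogonal targets]\label{thm:IV}
Let $X$ be quasi-projective. A holomorphic map $f:X\to\cD_L/\Gamma$ whose differential has rank at least two at some point is $h$-deformation rigid.
\end{thm}

\begin{proof}
At such a point write $\xi=\xi_a$. If $\xi_b$ lies in the image of $df$, then $\xi_a$ commutes with both $\xi_b$ and $\xi_{ib}$, so $\bar a\,b^t=b\,\bar a^t$ by \eqref{eq:bracket}. If $a\neq0$, this forces $b\in\bC\bar a$, contrary to the assumption on the rank.
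\end{proof}

\begin{thm}[Intermediate Jacobians]\label{thm:jac}
The period maps $M_{n,d}\to\cA_{N(n,d)}$ of \S\ref{subsec:period} are $h$-deformation rigid.
\end{thm}

\begin{proof}
Compose $f$ and $g$ with the submersion $U_{n,d}\to M_{n,d}$, and apply Proposition~\ref{pro:translate} on $U_{n,d}$. By Beauville's theorem the monodromy is Zariski dense in $\Sp(2N,\bR)$, so $\xi$ is central in $\mathfrak{sp}(2N,\bR)$. Hence $\xi=0$. The lifts of $f$ and $g$ thus agree on an open set, and therefore everywhere.
\end{proof}

\section{Failure of global rigidity}\label{sec:failure}

We use the map found in \cite[\S5.1]{DSS}. To tell it apart from the Kummer map it is enough to work over $\bQ$, so the normalizer of $\Gamma_0$ need not be computed.

\begin{thm}\label{thm:failure}
There is a nonconstant holomorphic map $\cA_2\to\cF_4$ outside the orbit of the Kummer map under $\aut_{orb}(\cA_2)\times\aut_{orb}(\cF_4)$.
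\end{thm}

\begin{proof}
A root of $E_8(-1)$ gives an embedding $P=U^2\oplus\langle-2\rangle\subset T$. After changing its sign on one copy of $U$ if necessary, it induces an inclusion $f_0:\bH_2=\cD_P\to\cD_T$. Let $\rho_0(\gamma)\in\SO_0(T_\bR)$ be $r(\gamma)$ on $P$ and the identity on $P^\perp$. The orthogonal projection $x_P$ of any $x\in T^\vee$ lies in $P^\vee$, and $r(\gamma)$ acts trivially on $P^\vee/P\cong\bZ/2\bZ$. Hence
\[
\rho_0(\gamma)x-x=r(\gamma)x_P-x_P\in P\subset T.
\]
So $\rho_0(\gamma)\in\Gamma_0$, and $(f_0,\rho_0)$ is a nonconstant holomorphic map $\cA_2\to\cF_4$.

Suppose that it lies in the orbit of the Kummer map. Automorphisms of $\cA_2$ do not change the image of a lift. Since $T$ has odd rank, $\aut(\cD_T)=\SO_0(T_\bR)$. Thus $f_0(\bH_2)=h\,f_K(\bH_2)$ for some $h\in\SO_0(T_\bR)$ normalizing $\Gamma_0$.

This $h$ is rational. Indeed, the arithmetic group $\Gamma_0$ is Zariski dense in $\SO(T_\bR)$ by Borel's density theorem \cite{Bor60}, so only scalars commute with it. The linear equations $y\gamma=(h\gamma h^{-1})y$, $\gamma\in\Gamma_0$, for $y\in\operatorname{End}(T_\bR)$ have rational coefficients, and their solution space is $\bR h$. So $\lambda h$ is rational for some real $\lambda\neq0$. Its similitude factor $\lambda^2$ and its determinant $\lambda^{21}$ are rational, and hence so is $\lambda$.

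The periods in $f_0(\bH_2)$ span the complexification of $P_\bQ$, and those in $f_K(\bH_2)$ span that of $P_\bQ(2)$. So $h$ restricts to an isometry $P_\bQ(2)\to P_\bQ$. But the determinants of these two spaces differ by the factor $2^5$, which is not a square.
\end{proof}

\section{An explicit upper bound}\label{sec:bound}

\begin{thm}\label{thm:bound}
There are fewer than $2^{18924}$ nonconstant holomorphic maps $\cA_2\to\cF_4$.
\end{thm}

Throughout this section $(f,\rho)$ denotes such a map. We first exclude invariant isotropic subspaces, then bound the Hodge norms of lattice vectors from below, and finally count matrices.

\subsection{Generators of $\Sp(4,\bZ)$}
In a symplectic basis $e_1,e_2,f_1,f_2$, the group $\Sp(4,\bZ)$ is generated by
\[
\gamma_1=\begin{pmatrix}0&I_2\\-I_2&0\end{pmatrix}\qquad\text{and}\qquad u(B)=\begin{pmatrix}I_2&B\\0&I_2\end{pmatrix},
\]
where $B$ runs through the symmetric integral matrices \cite[\S3]{Kli90}. Let $E_{ij}$ be the $2\times2$ matrix units, and put
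\[
Q=E_{12}+E_{21},\qquad\gamma_2=u(E_{11}),\qquad\gamma_3=u(Q).
\]
The element $(\gamma_1\gamma_3)^3=\diag(Q,Q)$ conjugates $\gamma_2$ to $u(E_{22})$. Hence $\gamma_1,\gamma_2,\gamma_3$ generate $\Sp(4,\bZ)$.

The following lemma and its proof are familiar from the study of mapping class groups \cite{FH13,Kor23}.

\begin{lem}\label{lem:twodim}
Every real representation of $\Sp(4,\bZ)$ of dimension at most two has finite image.
\end{lem}

\begin{proof}
Let $t_1,\dots,t_5$ be the transvections $x\mapsto x+\langle v,x\rangle v$ for $v=e_1$, $f_1$, $e_1+e_2$, $f_2$, $e_2$. They generate the group, because $\gamma_1=t_1t_2t_1t_5t_4t_5$, $\gamma_2=t_1$ and $\gamma_3=t_3t_1^{-1}t_5^{-1}$. Consecutive vectors in the list have symplectic product $\pm1$, and the other pairs have product $0$. So the images $x_i$ of the $t_i$ satisfy
\[
x_ix_{i+1}x_i=x_{i+1}x_ix_{i+1},\qquad x_ix_j=x_jx_i\quad(|i-j|\geq2).
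\]
In particular the $x_i$ are conjugate, and two consecutive ones are equal as soon as they commute.

If $x_4$ is scalar, all the $x_i$ are equal. Otherwise $x_4$ is a nonscalar $2\times2$ matrix, so its centralizer is commutative, and $x_1=x_2$. Then $x_3$ commutes with $x_2$, so $x_3=x_2$, and likewise $x_4=x_3$ and $x_5=x_4$. In either case $x_1$ generates the image, and $(t_1t_2t_1)^4=1$ gives $x_1^{12}=1$.
\end{proof}

\subsection{Invariant isotropic subspaces}

\begin{pro}\label{pro:isotropic}
No nonzero totally isotropic subspace of $T_\bR$ is invariant under $\rho$.
\end{pro}

\begin{proof}
Such a subspace has dimension at most two, because $T$ has signature $(2,19)$. By Lemma~\ref{lem:twodim}, a subgroup of finite index in $\Sp(4,\bZ)$ then fixes a nonzero isotropic vector $v$. Put $\psi(p)=\log|v|_p$. By \eqref{eq:hodge}, $\psi\circ f$ is invariant under this subgroup. By Lemma~\ref{lem:norm}, $\psi$ is strictly plurisubharmonic and grows at most linearly. Lemma~\ref{lem:liouville} shows that $\psi\circ f$ is constant. Hence $f^*(i\partial\bar\partial\psi)=0$, so $df=0$, a contradiction.
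\end{proof}

\begin{cor}\label{cor:determined}
The map $f$ is determined by $\rho$.
\end{cor}

\begin{proof}
By Proposition~\ref{pro:translate}, any map with monodromy $\rho$ is $\exp(\xi)f$, where $\xi\in\fm_{f(x)}$ commutes with $\rho$. Suppose that $\xi\neq0$. Being a symmetric matrix, $\xi$ has a real eigenvalue $\lambda\neq0$. The eigenspace is $\rho$-invariant. It is also totally isotropic, since its vectors satisfy $2\lambda(v,w)=(\xi v,w)+(v,\xi w)=0$. This contradicts Proposition~\ref{pro:isotropic}.
\end{proof}

From now on $|\cdot|$ is the Hodge norm at the point $p=f(iI_2)$.

\begin{lem}\label{lem:short}
\leavevmode
\begin{enumerate}
\item[(i)] $|\rho(\gamma_k)v|\leq5|v|$ for $k=1,2,3$ and all $v\in T_\bR$.
\item[(ii)] The vectors $v\in T$ with $|v|<1$ span a totally isotropic subspace, which has dimension at most two.
\item[(iii)] Every nonzero $v\in T$ satisfies $|v|\geq1/25$.
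\end{enumerate}
\end{lem}

\begin{proof}
(i) The element $\gamma_1$ fixes $iI_2$, so $\rho(\gamma_1)$ preserves the norm. Let $\gamma=u(B)$ with $B=E_{11}$ or $B=Q$. The eigenvalues of $B$ lie in $[-1,1]$, so $z\mapsto f(iI_2+zB)$ is defined and holomorphic on the strip $|\im z|<1$. It sends $0$ to $p$ and $-1$ to $q=\rho(\gamma)^{-1}p$. The map $z\mapsto ie^{\pi z/2}$ identifies the strip with $\bH$, and the images of $0$ and $-1$ are at distance $\pi/2$. By \eqref{eq:hodge} and Lemma~\ref{lem:norm},
\[
|\rho(\gamma)v|=|v|_q\leq e^{\pi/2}|v|\leq5|v|.
\]

(ii) By \eqref{eq:hodge}, the product of any two such vectors is an integer of absolute value less than one.

(iii) Suppose that $0<|v|<1/25$. Let $W_j$ be the real span of the vectors $\rho(\gamma)v$, where $\gamma$ is a product of at most $j$ factors taken from $\gamma_1,\gamma_2,\gamma_3$. By (i) and (ii), the spaces
\[
\bR v=W_0\subseteq W_1\subseteq W_2
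\]
are totally isotropic of dimension one or two. So $W_j=W_{j+1}$ for $j=0$ or $j=1$. Each $\rho(\gamma_k)$ maps this $W_j$ into itself, hence onto itself. This contradicts Proposition~\ref{pro:isotropic}.
\end{proof}

\subsection{Counting the monodromies}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
The Euclidean lattice $(T,|\cdot|)$ has rank $21$ and covolume $2$. By Theorem~\ref{thm:hermite} and the inequality $(4/3)^7<8$, it has a basis $b_1,\dots,b_{21}$ with
\[
\prod_i|b_i|\leq2\,(4/3)^{105}<2^{46}.
\]
Let $\beta_i$ be the least of the numbers $1,2,4,8,\dots$ that is at least $|b_i|$. If $|b_i|\geq1$, then $\beta_i\leq2|b_i|$. By Lemma~\ref{lem:short} there are at most two other indices, and for them $\beta_i=1\leq25|b_i|$. Therefore
\begin{equation}\label{eq:beta}
\prod_i\beta_i<2^{19}\cdot25^2\cdot2^{46}<2^{75}.
\end{equation}
In particular, as $f$ varies, at most $75^{21}<2^{147}$ tuples $(\beta_i)$ occur.

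Put $\gamma_0=1$ and attach to $f$ the four integer matrices
\[
N_k=\bigl((\rho(\gamma_k)b_i,b_j)\bigr)_{1\leq i,j\leq21},\qquad k=0,1,2,3.
\]
By \eqref{eq:hodge} and Lemma~\ref{lem:short}(i), the $(i,j)$ entry of $N_k$ has absolute value at most $5\beta_i\beta_j$, so it takes at most $11\beta_i\beta_j$ values. For a given tuple $(\beta_i)$, the number of quadruples $(N_k)$ is thus at most
\[
\Bigl(\prod_{i,j}11\beta_i\beta_j\Bigr)^4=11^{1764}\Bigl(\prod_i\beta_i\Bigr)^{168}<2^{6174}\cdot2^{12600}=2^{18774},
\]
by \eqref{eq:beta} and $11^2<2^7$.

Suppose that a second map $(f',\rho')$, with basis $(b_i')$, gives the same quadruple. Define $h$ by $hb_i=b_i'$. Equality of the Gram matrices $N_0$ says that $h\in\mathrm O(T)$. Equality of the other three matrices then says that $h\rho(\gamma_k)=\rho'(\gamma_k)h$ for $k=1,2,3$. So the quadruple determines the $\mathrm O(T)$-conjugacy class of $\rho$. This class is a union of at most $[\mathrm O(T):\Gamma_0]\leq8$ classes under $\Gamma_0$, and each of those comes from at most one map by Corollary~\ref{cor:determined}. Hence
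\[
\#\Holnc(\cA_2,\cF_4)<8\cdot2^{147}\cdot2^{18774}=2^{18924}.\qedhere
\]
\end{proof}

\begin{rem}
This section used only the signature and the discriminant of $T$, and the index of $\Gamma_0$. Let $L$ be any integral lattice of signature $(2,m-2)$ with $m\geq3$, and let $\Gamma$ have finite index in $\mathrm O^+(L)$. Then \eqref{eq:beta} becomes
\[
\prod_i\beta_i\leq M:=625\cdot2^{m-2}(4/3)^{m(m-1)/4}\sqrt{|\disc L|},
\]
and the same count gives
\[
\#\Holnc(\cA_2,\cD_L/\Gamma)\leq[\mathrm O(L):\Gamma]\,(1+\log_2M)^m\,11^{4m^2}M^{8m}.
\]
\end{rem}

\end{document}
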